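\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\allowdisplaybreaks[3]

\begin{document}

\title[Derivatives of every order of the zeta function]{Extreme Values of Derivatives of Every Order of the Riemann zeta function on the $1$-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_\ell(T)$ be the maximum of $|\zeta^{(\ell)}(1+it)|$ on $[T,2T]$ and let $\rho$ be the Dickman function. We show that for large $T$ and all $\ell\le 2\log T$,
\[
M_\ell(T)\ge(\log\log T-2)^{\ell+1}\int_0^\infty u^\ell\rho(u)\,du .
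\]
For all $\ell\ge(1+\eps)\log T$ we find an asymptotic formula for $M_\ell(T)$. Given a zero-free half-plane $\Re s>\Theta$ with $\Theta<1$, we determine the order of $M_\ell(T)^{1/(\ell+1)}$ uniformly in $\ell\ge1$. We also prove unconditionally the conjecture of D.~Yang that $M_\ell(T)$ increases with $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

We obtain the following results on
\[
M_\ell(T):=\max_{T\le t\le 2T}\big|\zeta^{(\ell)}(1+it)\big|,
\]
which together cover every order $\ell$. We write $\log_j$ for the $j$-th iterated logarithm, $\rho$ for the Dickman function, and
\[
Y_\ell:=\int_0^\infty u^\ell\rho(u)\,du,\qquad \lambda:=\frac{\ell}{\log T}.
\]

\begin{theorem}\label{lower}
For large $T$, the following bounds hold uniformly in $\ell$.

\emph{(A)} If $0\le\ell\le2\log T$, then
\[
M_\ell(T)\ge Y_\ell\,(\log_2T-2)^{\ell+1}.
\]

\emph{(B)} If $(\log T)^{1/3}\le\ell\le\frac12\log T$ and $\kappa:=\max(2\lambda,1-2\lambda)$, then
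\[
M_\ell(T)\ge 2^\ell\,\ell!\,\exp\Big\{(1+o(1))\min\Big(\sqrt{\frac{\kappa\log T}{\log_2T}},\ \frac{\ell}{(\log_2T)^5}\Big)\Big\}.
\]

\emph{(C)} If $\frac12\log T\le\ell\le2\log T$, then
\[
M_\ell(T)\gg \frac{(\log T)^\ell}{\sqrt T}\,\exp\Big\{\frac14\sum_{p\le\log T}p^{-\lambda}\Big\}.
\]
\end{theorem}

\begin{remark}
The largest order treated in \cite{Y1,DW} is $\ell=[\log T/\log_2T]$. There the earlier lower bounds have size $T^{o(1)}$, while Theorem \ref{lower} gives $T^{1+o(1)}$. The exponent $1$ is the true one, by the convexity bound and Cauchy's inequality on a small circle.
\end{remark}

Once $\ell$ is slightly larger than $\log T$, we can evaluate the maximum. For $1\le\lambda\le3T$ and $T\le t\le2T$, let $w=\log T+O(1)$ and $S_\ell(t)$ be defined by
\begin{equation}\label{defS}
w=\log\frac{t-i\ell/w}{2\pi},\qquad S_\ell(t):=\Big|w^\ell\exp\Big(\big(it-\tfrac12\big)w-\frac{\ell}{w}\Big)\Big|.
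\end{equation}
The logarithm is the principal one. We show in Section \ref{sec:asym} that $w$ exists and is unique.

\begin{theorem}\label{asym}
Let $T\to\infty$.

\emph{(A)} If $(\lambda-1)\log_2T\to\infty$ and $\lambda\le3T$, then
\[
M_\ell(T)\sim\max\Big\{\zeta(\lambda)\,S_\ell(2T),\ \frac{\ell!}{T^{\ell+1}}\Big\}.
\]
If moreover $\ell\le\sqrt T$, this reads
\[
M_\ell(T)\sim\zeta\Big(\frac{\ell}{\log T}\Big)\sqrt{\frac{\pi}{T}}\,\Big(\log\frac T\pi\Big)^{\ell}.
\]

\emph{(B)} If $\lambda\ge eT+1$, then $M_\ell(T)\sim \ell!\,T^{-\ell-1}$.
\end{theorem}

\begin{remark}
Theorems \ref{lower} and \ref{asym} answer Problem 5 of \cite{Y1}, which asks how far $\ell$ may grow in \eqref{yang} below and what happens for $\ell=[T]$ or $[2^T]$. In particular, \eqref{yang} is true for every $\ell$. On the other hand, Theorem \ref{asym} and \eqref{compare} show that the inequality of Theorem \ref{lower}(A) is false for $\ell=[3\log T]$.
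\end{remark}

Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.

\begin{theorem}\label{upper}
Suppose that $\Theta<1$. Then, uniformly for $0\le\ell\le2\log T$,
\[
M_\ell(T)\le Y_\ell\,\Big(\frac{1+o(1)}{1-\Theta}\log_2T\Big)^{\ell+1}.
\]
Uniformly for $\Theta\le\lambda\le2$, we have $M_\ell(T)=(\log T)^\ell\,T^{-1/2+o(1)}$.
\end{theorem}

Since $Y_\ell^{1/(\ell+1)}\asymp\ell/\log2\ell$ by Lemma \ref{dickman}, and $S_\ell(2T)^{1/(\ell+1)}\asymp\log T$ by \eqref{sizeS}, the three theorems have the following consequence.

\begin{corollary}\label{order}
If $\Theta<1$ and $T$ is large, then uniformly for all $\ell\ge1$,
\[
M_\ell(T)^{1/(\ell+1)}\asymp\min\Big\{\frac{\ell\,\log_2T}{\log2\ell},\ \log T\Big\}+\frac{\ell}{T}.
\]
The lower bound is unconditional. On the Riemann Hypothesis (RH), we have $M_\ell(T)^{1/\ell}\sim2\ell/e$ for $(\log T)^{1-o(1)}\le\ell\le\frac12\log T$.
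\end{corollary}

The recent preprint \cite{OAI} gives $\Theta\le7/8$, so that $1/(1-\Theta)\le8$, and a proof of RH has been announced (see \cite{RH}). We do not rely on either. The hypothesis $\Theta<1$ is stated wherever it is used.

In \cite[Conjecture 1]{Y1}, D.~Yang conjectured that $M_\ell(T)$ is strictly increasing in $\ell$ for $1\le\ell\le\log T/\log_2T$. We prove this with no upper limit on $\ell$.

\begin{theorem}\label{mono}
For all large $T$, we have $M_1(T)<M_2(T)<M_3(T)<\cdots$.
\end{theorem}

On longer intervals we gain a secondary term.

\begin{theorem}\label{long}
Fix $\beta\in(0,1)$. For large $T$ and all $0\le\ell\le\log T$,
\[
\max_{T^\beta\le t\le T}\big|\zeta^{(\ell)}(1+it)\big|\ge Y_\ell\,\big(\log_2T+\log_3T+\log(1-\beta)-3\big)^{\ell+1}.
\]
\end{theorem}

The case $\ell=0$, in which $Y_0=e^\gamma$, goes back to Bohr, Landau and Littlewood (see \cite[Ch.~8]{T}), and we claim nothing new for it. Levinson \cite{Le} found values of $|\zeta(1+it)|$ of size $e^\gamma\log_2t+O(1)$. Following work of Granville and Soundararajan \cite{GS}, Aistleitner, Mahatab and Munsch \cite{AMM} reached $e^\gamma(\log_2T+\log_3T+O(1))$ on $[\sqrt T,T]$. Littlewood's upper bound on RH is $(2e^\gamma+o(1))\log_2t$.

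For derivatives, D.~Yang \cite{Y1} proved that
\begin{equation}\label{yang}
M_\ell(T)\ge \frac{e^\gamma\,\ell^\ell}{(\ell+1)^{\ell+1}}\big(\log_2T-\log_3T+O(1)\big)^{\ell+1}
\end{equation}
for $1\le\ell\le\log T/\log_2T$. Dong and Wei \cite{DW} raised the constant to $e^\gamma/(\ell+1)$ in the same range. Yang \cite{Y2} then obtained $(Y_\ell+o(1))(\log_2T)^{\ell+1}$, but only for $\ell\le\log_3T/\log_4T$. For fixed $\ell$, he also proved the upper bound $(2^{\ell+1}Y_\ell+o(1))(\log_2T)^{\ell+1}$ on RH, and he showed that $Y_\ell$ is the true constant under a conjecture on zeta sums. Recently Dong, Q.~Yang, Zhao and Zhou \cite{DYZZ} extended his lower bound to Dedekind zeta functions, for $\ell\le\log_3T/(\log_4T-\theta\log_5T)$ with fixed $\theta<1$. Theorem \ref{lower}(A) takes the constant $Y_\ell$ from this range up to $2\log T$.

The proof in \cite{Y2} uses asymptotic formulas for smooth numbers, whose error terms restrict $\ell$. We treat all orders at once. Although $(\log k)^\ell$ is not multiplicative, its generating function $k^z$ is. It therefore suffices to compare the logarithm of an Euler product with the logarithm of the Laplace transform of $\rho$, coefficient by coefficient. This gives our main new tool, in which $\ell$ is unrestricted.

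\begin{proposition}\label{key}
Let $q$ be the completely multiplicative function with $q(p)=1-\sqrt{p/y}$ for $p\le y$ and $q(p)=0$ for $p>y$. If $y$ exceeds an absolute constant, then for every integer $\ell\ge0$,
\[
\sum_{k\ge1}\frac{q(k)(\log k)^\ell}{k}\ge Y_\ell\,(\log y-2.65)^{\ell+1}.
\]
\end{proposition}

Weights of this kind come from \cite{AMM}; for the shape $1-(p/y)^\sigma$, see \cite{QY}. We insert them in Soundararajan's resonance method \cite{So}, in a bilinear form close to that of Hilberdink \cite{Hi}, which we apply on both sides of the functional equation. Theorem \ref{lower}(B) uses Soundararajan's resonator in a second moment, as Hough \cite{Ho} did for character sums and Dong, Wang and Zhang \cite{DWZ} did for zeta sums. Theorem \ref{asym} uses the saddle point method, in the spirit of the work of Matsuoka \cite{Ma} and Knessl--Coffey \cite{KC} on Stieltjes constants.

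From now on $T$ is large and $L:=\log T$.

\section{Lemmas for the Dickman function and the zeta function}

Put $I(z):=\sum_{j\ge1}z^j/(j\cdot j!)$.

\begin{lemma}\label{dickman}
For $A>0$ and $z\in\mathbb C$,
\begin{equation}\label{gen}
\sum_{\ell\ge0}Y_\ell A^{\ell+1}\frac{z^\ell}{\ell!}=Ae^{\gamma+I(Az)}=e^\gamma A\exp\Big(\sum_{j\ge1}\frac{A^j}{j}\cdot\frac{z^j}{j!}\Big).
\end{equation}
If $\xi=\log(\ell+2)$ and $\ell\to\infty$, then $I(\xi)=o(\ell)$ and $Y_\ell=\ell!\,\xi^{-\ell}e^{o(\ell)}$.
\end{lemma}

\begin{proof}
It is classical that $\int_0^\infty\rho(u)e^{uz}du=e^{\gamma+I(z)}$ and that $\log\rho(u)\sim-u\log u$; see \cite[Lemma 2.6, Corollary 2.3]{HT}. The first fact gives \eqref{gen}, and hence $Y_\ell\le\ell!\,\xi^{-\ell}e^{\gamma+I(\xi)}$, where $I(\xi)\ll e^\xi/\xi=o(\ell)$. As $\rho$ is non-increasing, $Y_\ell\ge u^{\ell+1}\rho(u)/(\ell+1)$ for all $u>0$. For $u=\ell/\xi$ this is $(\ell/e\xi)^\ell e^{o(\ell)}$.
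\end{proof}

We write $\zeta(1-s)=\chi(1-s)\zeta(s)$, where $\chi(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)$. Stirling's formula gives
\begin{equation}\label{chi}
\chi(1-s)=\sqrt{\frac{2\pi}{s}}\exp\Big(s\log\frac{s}{2\pi i}-s\Big)\Big(1+O\Big(\frac1T\Big)\Big)\qquad\Big(\Im s\ge\frac T3,\ |s|\le6T\Big).
\end{equation}

\begin{lemma}\label{growth}
Let $E(s):=\zeta(s)-1/(s-1)$. For $|s|\le6T$,
\[
E(1-s)\ll L\,T^{\max(\Re s,\,1)-1/2}.
\]
Consequently $M_\ell(T)\ll\ell!\,L\sqrt T$, uniformly in $\ell\ge0$.
\end{lemma}

\begin{proof}
For $\Re s\le1+1/L$ this is the classical bound $L\sqrt T$ (see \cite[Ch.~4--5]{T}). Let $s=\sigma+it$ with $\sigma\ge1+1/L$. Then $\zeta(s)\ll L$. Since $|t|(\pi/2-|\arg s|)\le\sigma$, Stirling's formula gives $\chi(1-s)\ll(|s|/2\pi)^{\sigma-1/2}\le T^{\sigma-1/2}$. The last assertion is Cauchy's inequality with radius $1$.
\end{proof}

\begin{lemma}\label{orth}
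Fix $B\ge1$ and $\beta,\eps\in(0,1)$. Let $|s|\le B$, and let $U=T^C$ with $C$ a large constant depending on $B$. Then
\begin{equation}\label{smooth}
\zeta(s+it)=\sum_{k\ge1}k^{-s-it}e^{-k/U}+O(T^{-B-1})\qquad(T^\beta\le|t|\le2T).
\end{equation}
Let $\Omega$ be smooth and supported in $[T,2T]$, with $\Omega^{(j)}\ll_j(L/T)^j$ for all $j\ge0$. Then for positive integers $m,n\le T^{1-\eps}$,
\begin{align*}
\int(n/m)^{it}\,\Omega(t)\,dt&=\mathbf 1_{m=n}\int\Omega(t)\,dt+O(T^{-B}),\\
\int\zeta(s+it)(n/m)^{it}\,\Omega(t)\,dt&=\mathbf 1_{m\mid n}\,(n/m)^{-s}\int\Omega(t)\,dt+O(T^{-B}).
\end{align*}
\end{lemma}

\begin{proof}
The sum in \eqref{smooth} equals $\frac1{2\pi i}\int_{(B+2)}\zeta(s+it+u)\Gamma(u)U^udu$. Move to a line with $-\frac34\le\Re u\le-\frac12$, at distance at least $\frac18$ from the pole of $\zeta$. The residue at that pole is exponentially small, and the new integral is $O(T^{O_B(1)}U^{-1/2})$. This proves \eqref{smooth}.

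If $km\ne n$, then $|\log(km/n)|\ge1/(2n)$. Integrating by parts $j$ times, we get $\int(n/km)^{it}\Omega(t)\,dt\ll_jT(LT^{-\eps})^j$. As $\sum_kk^Be^{-k/U}\ll U^{B+1}$, these terms are negligible when $j$ is large. In the term $km=n$, removing $e^{-k/U}$ costs $O(T^{B+2}/U)$.
\end{proof}

For a function $a\ge0$ on the positive integers up to $N$, define
\[
\|a\|_N:=\max_{r,v}\sum_{mk=n\le N}r(m)v(n)a(k),
\]
where $r,v\ge0$ satisfy $\sum_{m\le N}r(m)^2=\sum_{n\le N}v(n)^2=1$. Set
\[
a_\ell(k):=\frac{(\log k)^\ell}{k},\qquad a_\ell^*(k):=\frac{1}{\sqrt T}\Big(\log\frac Tk\Big)^\ell.
\]

\begin{lemma}\label{res}
Fix $\eps\in(0,\frac1{10}]$ and $B\ge1$, and let $N=T^{1-\eps}$. Then
\begin{align}
M_\ell(T)&\ge(1+O(1/T))\,\|a_\ell\|_N+O(\ell!/T)&&(\ell\ge0),\label{res1}\\
M_\ell(T)&\gg_\eps\|a_\ell^*\|_N&&(1\le\ell\le2L),\label{res2}\\
\max_{2T-T/L\le t\le2T}|\zeta(\sigma+it)|&\ge(1+o(1))\,\|k\mapsto k^{-\sigma}\|_N&&(1\le\sigma\le B).\label{res3}
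\end{align}
\end{lemma}

\begin{proof}
Fix a smooth $\Phi\ge0$ supported in $[1,2]$ with $\int\Phi=1$, and put $\langle f,g\rangle=T^{-1}\int f\bar g\,\Phi(t/T)\,dt$. Let $r,v$ attain the relevant maximum, and set
\[
R(t)=\sum_{m\le N}r(m)m^{-it},\qquad V(t)=\sum_{n\le N}v(n)n^{-it}.
\]
Since $R(0),V(0)\le\sqrt N$, Lemma \ref{orth} shows that $\langle R,R\rangle$ and $\langle V,V\rangle$ are $1+O(1/T)$, and that
\[
\langle\zeta(1-z+it)R,V\rangle=\sum_{mk=n\le N}r(m)v(n)k^{z-1}+O(1/T)\qquad(|z|\le1).
\]
Differentiate $\ell$ times at $z=0$, using Cauchy's inequality for the error term. The Cauchy--Schwarz inequality now gives \eqref{res1}. The same argument with the weight $\Phi(2-L(2T-t)/T)$, without differentiation, gives \eqref{res3}.

For \eqref{res2}, let $\omega_z(t)=\chi(1-z-it)/\chi(1-it)$. By \eqref{chi},
\begin{equation}\label{omega}
\omega_z(t)=(t/2\pi)^z(1+O_\eps(1/T))
\end{equation}
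for $|z|\le2/\eps$ and complex $t$ with $|t-3T/2|\le T$. By Cauchy's inequality in $t$, the weight $\Omega(t)=\Phi(t/T)T^{-z}\omega_z(t)$ is admissible in Lemma \ref{orth}. So for $|z|\le1$,
\[
G(z):=\Big\langle\frac{\zeta(1-z-it)}{\chi(1-it)}R,V\Big\rangle=\langle\omega_z(t)\zeta(z+it)R,V\rangle=\sum_{mk=n\le N}r(m)v(n)g_k(z)+O\Big(\frac1T\Big),
\]
where $g_k(z)=k^{-z}\int\omega_z(xT)\Phi(x)\,dx$. Use \eqref{omega} on the circle $|z|=\ell/\log(T/k)\le2/\eps$. This gives
\[
g_k^{(\ell)}(0)=\int\Big(\log\frac{xT}{2\pi k}\Big)^\ell\Phi(x)\,dx+O_\eps\Big(\frac{\sqrt\ell}{T}\Big(\log\frac Tk\Big)^\ell\Big).
\]
As $\log(T/k)\ge\eps L\ge\eps\ell/2$, it follows that $\Re g_k^{(\ell)}(0)\gg_\eps\sqrt T\,a^*_\ell(k)$. The remaining error $O(\ell!/T)$ in $G^{(\ell)}(0)$ is negligible, because $\ell!\ll L^\ell\le\sqrt T\,\|a_\ell^*\|_N$. Thus $|G^{(\ell)}(0)|\gg_\eps\sqrt T\,\|a^*_\ell\|_N$. On the other hand $|\chi(1-it)|\asymp T^{-1/2}$, so $G^{(\ell)}(0)\ll\sqrt T\,M_\ell(T)$.
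\end{proof}

\section{Proof of Proposition \ref{key}}

\begin{proof}
We first note that
\begin{equation}\label{mert}
\sum_{n\le x}\frac{\Lambda(n)}n\le\log x+0.04\qquad(x\ge1).
\end{equation}
We may assume that $x$ is an integer, and the cases $x\le6$ are checked directly. For $x\ge7$ we use $[x/n]\ge(x+1)/n-1$ and the bound $\sum_{n\le x}\Lambda(n)<1.04x$ of \cite[Theorem 12]{RS}. They give
\[
(x+1)\sum_{n\le x}\frac{\Lambda(n)}n\le\log x!+1.04x\le(x+\tfrac12)\log x+1+0.04x\le(x+1)(\log x+0.04).
\]

Put $A=\log y-2.65$. For $|z|<1$, the Euler product gives
\[
Q(z):=\sum_{k\ge1}q(k)k^{z-1}=Q(0)\exp\Big(\sum_{j\ge1}c_j\frac{z^j}{j!}\Big),\qquad c_j:=\sum_{n\ge2}\frac{\Lambda(n)q(n)}{n}(\log n)^{j-1}.
\]
The sum in the proposition is $Q^{(\ell)}(0)$. It equals $Q(0)$ times a polynomial in the $c_j$ with non-negative coefficients. By \eqref{gen}, it suffices to prove that
\[
Q(0)\ge e^\gamma A\qquad\text{and}\qquad c_j\ge A^j/j\quad(j\ge1).
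\]

By the prime number theorem with the classical error term,
\begin{align*}
Q(0)&=\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\Big(1+\frac{\sqrt{p/y}}{p-1}\Big)^{-1}=e^\gamma\big(\log y-2+o(1)\big),\\
c_1&=\sum_{p\le y}\frac{\log p}{p-1}-\sum_{p\le y}\frac{p\sqrt{p/y}\,\log p}{(p-1)(p-q(p))}=\log y-\gamma-2+o(1).
\end{align*}
So $Q(0)\ge e^\gamma A$ and $c_1\ge A+0.04$ for large $y$. By \eqref{mert}, for all $v\ge0$,
\[
H(v):=\sum_{\log n>v}\frac{\Lambda(n)q(n)}n\ge c_1-v-0.04\ge A-v.
\]
Hence, for $j\ge2$,
\begin{equation}\label{moments}
c_j=(j-1)\int_0^\infty v^{j-2}H(v)\,dv\ge(j-1)\int_0^Av^{j-2}(A-v)\,dv=\frac{A^j}{j}.
\end{equation}
This proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{lower}}

\subsection{Constructing the resonators}
The first resonator is a truncation of $q$.

\begin{lemma}\label{trunc}
Let $y=2L$ and $N=T^{9/10}$. For every $a\ge0$,
\[
\|a\|_N\ge(1-L^{-1/2})\sum_{k\le T^{1/10}}q(k)a(k).
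\]
\end{lemma}

\begin{proof}
Choose a random integer $m\ge1$ with probability proportional to $q(m)^2$. The exponents of the primes in $m$ are independent and geometrically distributed. Thus
\[
\EE\log m=\sum_{p\le y}\frac{q(p)^2\log p}{1-q(p)^2}\sim y\int_0^1\frac{(1-\sqrt x)^2}{1-(1-\sqrt x)^2}\,dx=(2\log2-1)y<0.78L.
\]
Since $1-q(p)^2\ge\sqrt{p/y}$, the variance of $\log m$ is at most $\sum_{p\le y}(y/p)\log^2p\ll L\log^2L$. By Chebyshev's inequality, $m\le T^{4/5}$ with probability at least $1-L^{-1/2}$. Taking $r=v$ proportional to $q$, we get
\[
\|a\|_N\ge\sum_{k\le N}q(k)a(k)\,\mathbb P(m\le N/k),
\]
and the lemma follows.
\end{proof}

Suppose that $\ell\le L^{2/3}$ and that $y\le L\log L$ is large. From $(\log k)^\ell\le4^\ell\ell!\,k^{1/4}$ we obtain
\[
\sum_{k>T^{1/10}}q(k)a_\ell(k)\le4^\ell\ell!\,T^{-1/40}\prod_{p\le y}(1-p^{-1/2})^{-1}\le T^{-1/50}.
\]
The lower bound in Proposition \ref{key} is at least $1$, because $Y_\ell\ge1/(\ell+1)$. Therefore
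\begin{equation}\label{head}
\sum_{k\le T^{1/10}}q(k)a_\ell(k)\ge(1-T^{-1/50})\,Y_\ell\,(\log y-2.65)^{\ell+1}.
\end{equation}

The second resonator is that of \cite{So}. For large $X$, let $r$ be multiplicative and supported on square-free numbers, with
\[
r(p)=\frac{X}{\sqrt p\,\log p}\quad\text{for }X^2\le p\le\exp(\log^2X),
\]
and $r(p)=0$ for all other primes. Write a pair of integers as $m=d\mu$, $m'=d\mu'$ with $d=(m,m')$, and give it the weight $r(m)r(m')/\sqrt{\mu\mu'}$. The total weight is $Z_1=\prod_p(1+r(p)^2+2r(p)/\sqrt p)$. Let $Z_0=\sum_mr(m)^2=\prod_p(1+r(p)^2)$. Since $r(p)=o(1)$,
\begin{equation}\label{gain}
\log\frac{Z_1}{Z_0}\sim2\sum_p\frac{r(p)}{\sqrt p}\sim\frac{X}{\log X}.
\end{equation}
Normalize the weights to a probability measure. Different primes then behave independently, and each contributes a term of mean zero to $\log(\mu/\mu')$. Hence
\begin{equation}\label{means}
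\begin{aligned}
\EE\log d&\le\sum_pr(p)^2\log p\sim\frac{X^2}{2\log X},\\
\EE\log(\mu\mu')&\le2\sum_p\frac{r(p)\log p}{\sqrt p}\ll X\log_2X,\\
\EE\log^2(\mu/\mu')&\le2\sum_p\frac{r(p)\log^2p}{\sqrt p}\ll X\log^2X.
\end{aligned}
\end{equation}

\subsection{The proof}

\begin{proof}[Proof of (B)]
Fix $\eps\in(0,\frac1{10}]$ and put
\[
N=T^{1-\eps},\qquad X=\min\Big(\sqrt{(\kappa-4\eps)L\log L},\ \frac{\ell}{\log^4L}\Big),\qquad D=X\log L.
\]
Call a pair $m,m'$ good if
\[
d\le T^{\kappa-3\eps},\qquad\mu\mu'\le e^D,\qquad|\log(\mu/\mu')|\le\sqrt\ell.
\]
By \eqref{means} and Markov's inequality, the first condition fails with probability at most $1-\eps+o(1)$, and the other two with probability $o(1)$. So the good pairs have total weight $\gg_\eps Z_1$.

Let $W(u)=u^\ell e^{-u/2}$. Then $a_\ell(k)=W(\log k)/\sqrt k$ and $a_\ell^*(k)=W(\log(T/k))/\sqrt k$. Also
\[
W(2\ell+x)\ge(2\ell/e)^\ell e^{-x^2/\ell}\qquad(|x|\le\ell).
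\]
If $\lambda\le\frac14$, take $a=a_\ell$ and $K=e^{2\ell}$. If $\lambda>\frac14$, take $a=a_\ell^*$ and $K=Te^{D-2\ell}$, and note that then $D^2/\ell\ll\log^3L$. In both cases $e^D\le K\le T^{1-\kappa+o(1)}$ and
\begin{equation}\label{peak}
a(k)\ge\frac{2^\ell\ell!}{\sqrt k}\,e^{-O(\log^3L)}\qquad\text{whenever }|\log(k/K)|\le\sqrt\ell+1.
\end{equation}

Choosing $v$ optimally in the definition of $\|a\|_N$, we find that
\[
Z_0\|a\|_N^2\ge\sum_{n\le N}\Big(\sum_{mk=n}r(m)a(k)\Big)^2=\sum_{m,m'}r(m)r(m')\sum_{h\le N/(d\mu\mu')}a(h\mu)a(h\mu').
\]
Keep only the good pairs and the integers $h\in[K/\mu,2K/\mu]$. These $h$ are allowed, since $hd\mu\mu'\le2Kde^D\le N$. The sum of their reciprocals is at least $\frac14$, since $K/\mu\ge1$. Moreover \eqref{peak} applies to both $h\mu$ and $h\mu'$. Thus
\[
\|a\|_N\gg_\eps2^\ell\ell!\,e^{-O(\log^3L)}\sqrt{Z_1/Z_0}\ge2^\ell\ell!\exp\Big((1+o(1))\frac{X}{\log L}\Big),
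\]
by \eqref{gain} and $L^{1/4}\le X\le\sqrt{L\log L}$. Apply \eqref{res1} or \eqref{res2}, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of (C)]
Let $y=2L$ and $\sigma=\lambda+2L^{-1/4}$. If $\log k\le L^{3/4}$, then $a_\ell^*(k)\ge T^{-1/2}L^\ell k^{-\sigma}$. With respect to the weights $q(k)k^{-\sigma}$, the mean of $\log k$ is at most $\sum_{p\le y}\log p/(\sqrt p-1)\ll\sqrt L$. So the $k$ with $\log k\le L^{3/4}$ carry at least half of the total weight. By \eqref{res2} and Lemma \ref{trunc},
\[
M_\ell(T)\gg\frac{L^\ell}{\sqrt T}\sum_{k\ge1}\frac{q(k)}{k^\sigma}\ge\frac{L^\ell}{\sqrt T}\exp\Big(\sum_{p\le L}\frac{q(p)}{p^\sigma}\Big).
\]
For $p\le L$ we have $q(p)p^{-\sigma}\ge(1-2^{-1/2}+o(1))p^{-\lambda}\ge\frac14p^{-\lambda}$.
\end{proof}

\begin{proof}[Proof of (A)]
If $\ell\le L^{2/3}$, then \eqref{res1}, Lemma \ref{trunc} and \eqref{head} with $y=2L$ give
\[
M_\ell(T)\ge\big(1-O(L^{-1/2})\big)Y_\ell\,(\log L-1.96)^{\ell+1}\ge Y_\ell\,(\log L-2)^{\ell+1}.
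\]
If $\ell>L^{2/3}$ and $A\sim\log L$, then Lemma \ref{dickman} gives
\begin{equation}\label{compare}
Y_\ell A^{\ell+1}=\ell!\,\Big((1+o(1))\frac{\log L}{\log\ell}\Big)^\ell.
\end{equation}
For $\ell\le L/2$ this is less than $2^\ell\ell!$, and we apply (B). For $\frac12\le\lambda\le2$ it equals $L^\ell T^{\lambda\log(\lambda/e)+o(1)}\le L^\ell T^{-3/5}$, and we apply (C). Hence
\begin{equation}\label{anyA}
M_\ell(T)\ge Y_\ell A^{\ell+1}\qquad(L^{2/3}<\ell\le2L,\ A\sim\log L),
\end{equation}
which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{asym}}\label{sec:asym}

\subsection{The saddle point}
Let $1\le\lambda\le3T$ and $T\le t\le2T$. Put $h(z)=\log((t-iz)/2\pi)$. On the disc $|z-\lambda|\le\lambda/10$ we have $h(z)=L+O(1)$ and $h'(z)\ll1/T$. So $z\mapsto\ell/h(z)$ maps this disc into itself, with derivative $O(1/L)$. It has a unique fixed point
\[
z_0=\lambda\big(1+O(1/L)\big),
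\]
and $w=h(z_0)=\ell/z_0$ is the solution in \eqref{defS}. We have $-\Im w\sim\arctan(\lambda/t)\asymp\lambda/T$, and therefore
\begin{equation}\label{sizeS}
S_\ell(t)=T^{-1/2}L^\ell e^{O(\lambda)}\ge(L/2)^\ell.
\end{equation}

Regard $\ell$ for a moment as a real variable. Since $\ell/w=2\pi ie^w-it$,
\[
\log S_\ell(t)=\Re\big(\ell\log w+itw-2\pi ie^w\big)-\tfrac12\Re w,
\]
and the expression in parentheses is stationary in $w$. Implicit differentiation gives $\partial_tw=(2\pi e^w-i\ell/w^2)^{-1}$, so $|\partial_tw|\le(1+o(1))/t$. Likewise $\partial_\ell w=-(i/w)\partial_tw$. It follows that
\begin{equation}\label{derS}
\partial_t\log S_\ell(t)=-\Im w-\tfrac12\Re\,\partial_tw\asymp\frac{\lambda}{T},\qquad\partial_\ell\log S_\ell(t)=\log L+o(1),
\end{equation}
and the first of these is positive.

\begin{lemma}\label{saddle}
Uniformly for $T\le t\le2T$ and $1+1/\log L\le\lambda\le3T$,
\[
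\big|E^{(\ell)}(1+it)\big|=S_\ell(t)\,\big(|\zeta(\lambda+it)|+o(1)\big).
\]
\end{lemma}

\begin{proof}
Write $z=z_0e^{i\theta}$, $s=z+it$, $s_0=z_0+it$ and $\theta_0=1/\log L$. By conjugation and Cauchy's formula,
\[
\big|E^{(\ell)}(1+it)\big|=\frac{\ell!}{2\pi}\Big|\int_{-\pi}^{\pi}E(1-s)z^{-\ell}\,d\theta\Big|.
\]
If $|\theta|\ge\theta_0$, then $\max(\Re s,1)\le\lambda(1-\theta_0^2/3)$. By Lemma \ref{growth} and \eqref{sizeS}, these $\theta$ contribute
\[
\ll\ell!\,|z_0|^{-\ell}LT^{-1/2}e^{\ell-\ell\theta_0^2/3}\ll S_\ell(t)\,L\sqrt\ell\,\exp\Big(-\frac{\ell\theta_0^2}{3}+O\Big(\frac\ell L\Big)\Big)=o(S_\ell(t)).
\]

For $|\theta|\le\theta_0$ we use $E(1-s)=\chi(1-s)\zeta(s)+1/s$. The term $1/s$ is absorbed by the last estimate. By \eqref{chi},
\[
\chi(1-s)z^{-\ell}=\sqrt{2\pi/s_0}\;e^{\psi(\theta)}\big(1+O(|\theta|+1/T)\big),\qquad\psi(\theta):=s\,(h(z)-1)-\ell\log z.
\]
Here $\psi'(\theta)=i(zh(z)-\ell)$ vanishes at $\theta=0$, and
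\[
\psi''(\theta)=-zh(z)-z^2/s=-\ell\big(1+O(|\theta|+1/L)\big).
\]
Hence
\[
e^{\psi(\theta)-\psi(0)}=e^{-\ell\theta^2/2}+O\big(\ell\theta^2(|\theta|+1/L)\,e^{-\ell\theta^2/4}\big).
\]
On the segment from $\lambda+it$ to $s$, the real part is at least $\max(1+\theta_0/2,\lambda/2)$. There $\zeta\ll\log L$ and $\lambda\zeta'\ll\log^2L$, so
\[
\zeta(s)=\zeta(\lambda+it)+O\big((|\theta|+1/L)\log^2L\big).
\]
Integrating, we find that the range $|\theta|\le\theta_0$ contributes
\[
\frac{\ell!}{\sqrt{2\pi\ell}}\sqrt{\frac{2\pi}{s_0}}\;e^{\psi(0)}\big(\zeta(\lambda+it)+O(L^{-1/2}\log^2L)\big).
\]
Finally $|2\pi/s_0|=|e^{-w}|$ and $|e^{\psi(0)}|=(e/\ell)^\ell\,|w^\ell e^{itw-\ell/w}|$. By Stirling's formula, the factor in front has modulus $S_\ell(t)(1+O(1/\ell))$.
\end{proof}

\subsection{The proof}

\begin{proof}
The difference $\zeta^{(\ell)}(1+it)-E^{(\ell)}(1+it)$ has modulus $P_\ell(t):=\ell!\,t^{-\ell-1}$.

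For (B), use Lemma \ref{growth} and Cauchy's inequality with radius $eT$. They give
\[
E^{(\ell)}(1+it)\ll\ell!\,(eT)^{-\ell}LT^{eT-1/2}=P_\ell(T)\,LT^{eT+1/2-\lambda}=o(P_\ell(T)).
\]
For (A) we distinguish two cases.

\textbf{Case 1: $\ell>2T$.} Here $\lambda\to\infty$, so $\zeta(\lambda)\to1$, and $|E^{(\ell)}(1+it)|\sim S_\ell(t)$ by Lemma \ref{saddle}. By \eqref{derS}, the function $S_\ell$ increases, and $S_\ell(t)=o(S_\ell(2T))$ for $t\le3T/2$. The function $P_\ell$ decreases, and $P_\ell(t)=o(P_\ell(T))$ for $t\ge3T/2$. So $M_\ell(T)\le(1+o(1))\max\{S_\ell(2T),P_\ell(T)\}$, and this size is attained at $t=2T$ or at $t=T$.

\textbf{Case 2: $\ell\le2T$.} Now $P_\ell(t)\le2^\ell=o(S_\ell(t))$ by \eqref{sizeS}. Thus
\begin{equation}\label{pointwise}
\big|\zeta^{(\ell)}(1+it)\big|=S_\ell(t)\big(|\zeta(\lambda+it)|+o(1)\big),
\end{equation}
and the upper bound follows. For the lower bound, fix a large $B$. If $\lambda\ge B$, then $t=2T$ gives $M_\ell(T)\ge(1-O(2^{-B}))\zeta(\lambda)S_\ell(2T)$.

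If $\lambda\le B$, then $S_\ell(t)\sim S_\ell(2T)$ on $[2T-T/L,2T]$, by \eqref{derS}. Let $y=2L$, and note that $q(k)\ge1-y^{-1/4}\log y$ for $k\le\sqrt y$. By \eqref{res3} and Lemma \ref{trunc}, some $t$ in this interval satisfies
\[
|\zeta(\lambda+it)|\ge(1+o(1))\sum_{k\le\sqrt y}k^{-\lambda}=(1+o(1))\,\zeta(\lambda).
\]
The last step uses $(\lambda-1)\log y\to\infty$. As $B$ is arbitrary, $M_\ell(T)\sim\zeta(\lambda)S_\ell(2T)$.

Finally, let $\ell\le\sqrt T$ and put $L_t=\log(t/2\pi)$. Then $w=L_t-i\ell/(tL_t)+O(\lambda^2/T^2)$. Inserting this in \eqref{defS} gives $\log S_\ell(t)=\ell\log L_t-L_t/2+O(\lambda^2/T)$, which yields the second formula in (A).
\end{proof}

\section{Proof of Theorem \ref{upper}}

\begin{proof}
Fix a small $\delta>0$ and put
\[
b=1-\Theta-3\delta,\qquad x=[L^{1/b}]+\tfrac12,\qquad A=(1+\delta)\log x.
\]
We begin with Littlewood's approximation (compare \cite[Lemma 1]{GS}). By the Borel--Carath\'eodory theorem, $\log\zeta(s)\ll_\delta L$ for $\Re s\ge\Theta+\delta$ and $\Im s\asymp T$. Let $T\le t\le2T$ and $|z|\le\tau\le b$. Apply Perron's formula to $\log\zeta(1-z+it+u)\,x^u/u$, truncated at height $x^5$, and move to the line $\Re(1-z+u)=\Theta+\delta$. The total error is $\ll Lx^{\tau-b-2\delta}\log x+x^{-2}$. So
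\begin{equation}\label{euler}
\zeta(1-z+it)=F(z)\exp\big(O(x^{\tau-\delta})\big),\qquad F(z):=\exp\Big(\sum_{2\le n\le x}\frac{\Lambda(n)\,n^z}{n^{1+it}\log n}\Big).
\end{equation}

By Mertens' estimates, $|F(0)|\le e^\gamma A$, and $\sum_{e^v<n\le x}\Lambda(n)/n\le\max(A-v,0)$ for all $v\ge0$. The computation in \eqref{moments}, with the inequality reversed, gives $|(\log F)^{(j)}(0)|\le A^j/j$ for all $j\ge1$. Hence the Taylor series of $F$ is majorized by \eqref{gen}.

Take $\xi=\log(\ell+2)$ and $\tau=\xi/A$. Then $\tau\le b$ and $x^\tau\le\ell+2$. Apply Cauchy's inequality on $|z|=\tau$ to $\zeta(1-z+it)-F(z)$. With some $\eta\ll x^{-\delta}$, we obtain
\[
M_\ell(T)\le A^{\ell+1}\Big(Y_\ell+\ell!\,\xi^{-\ell}e^{\gamma+I(\xi)}\big(e^{\eta(\ell+2)}-1\big)\Big).
\]
By Lemma \ref{dickman}, $\ell!\,\xi^{-\ell}e^{\gamma+I(\xi)}\ll_\delta(1+\delta)^\ell Y_\ell$. Also $e^{\eta(\ell+2)}-1\ll_\delta\eta(1+\delta)^\ell$. Thus $M_\ell(T)\le Y_\ell((1+\delta)^2A)^{\ell+1}$ for large $T$. Letting $\delta\to0$ proves the first assertion.

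The Lindel\"of function of $\zeta$ vanishes on $[\Theta,\infty)$, by the argument of \cite[Theorem 14.2]{T} and continuity. If $\Theta\le\lambda\le2$, the functional equation and convexity therefore give $\zeta(1-z+it)\ll T^{\lambda-1/2+o(1)}$ for $|z|\le\lambda$. Hence
\[
M_\ell(T)\le\ell!\,\lambda^{-\ell}\,T^{\lambda-1/2+o(1)}=L^\ell\,T^{-1/2+o(1)}.
\]
The matching lower bound is Theorem \ref{lower}(C).
\end{proof}

\section{Proof of Theorem \ref{mono}}

We need an inequality of Landau--Kolmogorov type, proved by classical Chebyshev interpolation. The base $2$ in it matters, since Theorem \ref{lower}(B) has the same base.

\begin{lemma}\label{cheb}
Let $g$ be a smooth complex function on $[T,2T]$, and let $j\ge1$. If $\|g^{(j+1)}\|_\infty\le\|g^{(j)}\|_\infty$, then
\[
\|g^{(j)}\|_\infty\le e\,2^{j-1}(j+1)!\,\|g\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $|g^{(j)}|$ be largest at $t_0$, and put $h=j/(j+1)$. Choose an interval $[c-h,c+h]\subset[T,2T]$ that has $t_0$ as an endpoint. Let $\Delta$ be the divided difference of $g$ at the points $x_i=c+h\cos(\pi i/j)$, $0\le i\le j$. The coefficients of the values $g(x_i)$ in $\Delta$ alternate in sign. Testing with the $j$-th Chebyshev polynomial shows that their absolute values add up to $2^{j-1}h^{-j}$. So $|\Delta|\le e\,2^{j-1}\|g\|_\infty$.

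By the Hermite--Genocchi formula, $j!\,\Delta$ is the mean of $g^{(j)}(x)$, where $x$ is a convex combination of the $x_i$ with coefficients uniformly distributed on the simplex. The mean of $x$ is $c$, so the mean of $|x-t_0|$ is $h$. Hence
\[
j!\,|\Delta|\ge\|g^{(j)}\|_\infty-h\,\|g^{(j+1)}\|_\infty\ge\|g^{(j)}\|_\infty/(j+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Suppose that $M_{\ell+1}(T)\le M_\ell(T)$ for some $\ell\ge1$.

\textbf{Case 1: $\lambda\le\frac12$.} The series $\sum_{n\ge2}n^{-s}(\log n)^{-2}$ converges uniformly and is bounded for $\Re s\ge1$. Its second derivative is $\zeta(s)-1$, so it continues analytically across the $1$-line away from $s=1$. Apply Lemma \ref{cheb} to its restriction to that line, with $j=\ell+2$. We get
\[
M_\ell(T)\ll\ell^3\,2^\ell\,\ell!.
\]
For $\ell\ge L^{1/3}$ this contradicts Theorem \ref{lower}(B). For $\ell\le L^{1/3}$, Theorem \ref{lower}(A) and Lemma \ref{dickman} give $M_\ell(T)\gg(5/2)^\ell\,\ell!\,\log L$, which is again a contradiction.

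\textbf{Case 2: $\frac12\le\lambda\le2$.} Apply Lemma \ref{cheb} with $j=[\ell/3]$ and $g(t)=\zeta^{(\ell-j)}(1+it)$. By Lemma \ref{growth} and Stirling's formula,
\[
M_\ell(T)\ll2^j(j+1)!\,(\ell-j)!\,L\sqrt T=L^\ell\,T^{\lambda\log(2\lambda/3e)+1/2+o(1)}.
\]
The convex function $\lambda\log(2\lambda/3e)$ is less than $-1.04$ at $\lambda=\frac12$ and at $\lambda=2$. This contradicts Theorem \ref{lower}(C).

\textbf{Case 3: $\lambda\ge2$.} We show that $M_{\ell+1}(T)\gg L\,M_\ell(T)$. For $\lambda\ge eT+1$ this follows from Theorem \ref{asym}(B). Otherwise Theorem \ref{asym}(A) applies to both $\ell$ and $\ell+1$. If $P_\ell(T)\le S_\ell(2T)$, we use $S_{\ell+1}(2T)\sim L\,S_\ell(2T)$, which follows from \eqref{derS}. If $P_\ell(T)>S_\ell(2T)$, then $(\ell/T)^\ell>(L/2)^\ell$ by \eqref{sizeS}, and so $P_{\ell+1}(T)\ge(L/2)P_\ell(T)$.
\end{proof}

\section{Proof of Theorem \ref{long}}

\begin{proof}
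For $\ell>L^{2/3}$, apply \eqref{anyA} with $T/2$ in place of $T$. For $\ell\le L^{2/3}$, we combine Proposition \ref{key} with the positivity argument of \cite{AMM}. Take $y=\frac34(1-\beta)L\log L$, take $U\ge T^2$ as in Lemma \ref{orth} with $B=2$, and set
\[
R(t)=\sum_{n\ge1}q(n)n^{-it},\qquad \mathcal D(t)=\sum_{k\ge1}a_\ell(k)e^{-k/U}k^{-it},\qquad\phi(t)=e^{-(tL/T)^2}.
\]
Then
\[
|R(t)|^2\le\prod_{p\le y}\frac yp=T^{\frac34(1-\beta)+o(1)},\qquad \mathcal D(t)\ll\ell!\,L^{\ell+1}=T^{o(1)}.
\]
The Fourier transform of $\phi$ is positive, so $J:=\int|R|^2\phi\,dt\ge\int\phi\,dt\gg T/L$. For the same reason we may keep only the terms with $k\mid n$ in
\[
\int k^{-it}|R|^2\phi\,dt=\sum_{m,n}q(m)q(n)\,\widehat\phi\Big(\log\frac{km}n\Big),
\]
which shows that this integral is at least $q(k)J$. Hence
\[
\frac1J\int \mathcal D\,|R|^2\phi\,dt\ge\Big(1-\frac1T\Big)\sum_{k\le T^{1/10}}q(k)a_\ell(k).
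\]
The ranges $|t|\le T^\beta$ and $|t|\ge T$ contribute $O(T^{-(1-\beta)/5})$ to the left side. In the remaining range, $\mathcal D(t)=(-1)^\ell\zeta^{(\ell)}(1+it)+O(\ell!/T)$, by \eqref{smooth} and Cauchy's inequality. By \eqref{head}, the maximum in the theorem is therefore at least $(1-O(1/L))\,Y_\ell\,(\log y-2.65)^{\ell+1}$. This suffices, because $\log\frac34-2.65>-2.94$.
\end{proof}

\section{Discussions and Open Problems}

If $\Theta<1$, the condition $(\lambda-1)\log_2T\to\infty$ in Theorem \ref{asym} cannot be replaced by a constant lower bound. Indeed, let $(\lambda-1)\log L\to K$, where $K\ge2$ is fixed. Then \eqref{euler} gives
\[
|\zeta(\lambda+it)|\le(1+o(1))\,\zeta(\lambda)\exp\Big(-\sum_{p>x}p^{-\lambda}\Big).
\]
The last sum is $\gg_K1$, so the asymptotic formula fails by \eqref{pointwise}.

We have not proved the expected formula $M_\ell(T)\sim Y_\ell(\log_2T)^{\ell+1}$ for fixed $\ell$. Even on RH, our upper and lower bounds for $M_\ell(T)^{1/(\ell+1)}$ differ by a factor $2$ when $\ell\le\sqrt{\log T}$. When $\ell$ is a power of $\log T$, closing the gap is equivalent to a weak form of Montgomery's conjecture \cite{Mo}, which is not known to follow from RH.

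\begin{claim}
The following statements are equivalent.

\emph{(i)} For each fixed $\tau\in(0,\frac12)$, we have $|\zeta(\sigma+it)|\le\exp((\log t)^{\tau+o(1)})$ as $t\to\infty$, uniformly for $\sigma\ge1-\tau$.

\emph{(ii)} For each fixed $\delta>0$, uniformly for $(\log T)^\delta\le\ell\le\log T$,
\[
M_\ell(T)\le\ell!\,\Big(\max\Big\{2,\frac{\log_2T}{\log\ell}\Big\}+o(1)\Big)^\ell.
\]
\end{claim}

For $\ell\le\frac12\log T$, the reverse of the inequality in (ii) holds unconditionally, by Theorem \ref{lower} and Lemma \ref{dickman}.

\begin{proof}
Assume (i). Passing to a subsequence, we may suppose that $\log\ell/\log L\to\theta>0$. For each fixed $\tau<\min(\theta,\frac12)$, Cauchy's inequality gives $M_\ell(T)\le\ell!\,\tau^{-\ell}e^{o(\ell)}$. This proves (ii).

Assume (ii). It suffices to treat $|\sigma-1|\le\tau$, where $|\zeta(\sigma+iT)|\le\sum_\ell M_\ell(T)\tau^\ell/\ell!$. Fix a small $\eta>0$. Cauchy's inequality with radius $1/L$ gives $M_\ell(T)\ll\ell!\,L^{\ell+1}$, so the terms with $\ell\le L^{\tau+\eta}$ contribute at most $\exp(L^{\tau+2\eta})$. The terms with $L^{\tau+\eta}<\ell\le L$ contribute $o(1)$, by (ii). By Lemma \ref{growth}, the remaining terms contribute $O(2^{-L}L\sqrt T)=o(1)$.
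\end{proof}

\begin{problem}
Does Theorem \ref{lower}(A) hold with $\log_2T+\log_3T+O(1)$ in place of $\log_2T-2$?
\end{problem}

By \eqref{anyA} the answer is yes for $\ell>(\log T)^{2/3}$. For small $\ell$, the positivity argument behind Theorem \ref{long} does not locate the large value in $[T,2T]$.

\end{document}
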